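# A short proof of the Aouchiche–Hansen conjecture and of Krahn–Szegő type inequalities on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Liu, Yin and You recently proved the Aouchiche–Hansen conjecture, which relates the second largest adjacency eigenvalue of a connected graph to its size and clique number. Our main contribution is a short proof of their theorem, for both parities of the order and with all extremal graphs. It rests on one edge count, obtained by adding up the eigenvalue equations over the positive entries of an eigenvector. We also give brief direct proofs of their Krahn–Szegő inequality for trees and of their bounds for graph classes. Apart from the Rayleigh principle, we quote only the Perron–Frobenius theorem and Cauchy interlacing.

## 1 Introduction

Among Euclidean open sets of given volume, a ball has the least first Dirichlet eigenvalue, and a pair of equal balls has the least second one. These are the Faber–Krahn and Krahn–Szegő inequalities. The second follows by applying the first to the nodal domains of an eigenfunction.

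Friedman [6] began the study of such questions on graphs with boundary, and Bıyıkoğlu and Leydold [2] proved Faber–Krahn inequalities for trees. Lin, Liu, Yin and You [8] then treated second eigenvalues. The three theorems below are theirs.

For a tree $T$, let $\lambda_2(T)$ be the second smallest eigenvalue of the principal submatrix of the Laplacian indexed by the interior (non-leaf) vertices.

**Theorem 1.1** ([8, Theorem 1.3]). *Among trees with $k\ge2$ interior vertices and $b\ge2$ leaves, $\lambda_2$ has the following unique minimizer.*

1. *If $k=2t+1$, attach $b-2$ leaves to the middle vertex of the path $P_{2t+3}$.*
2. *If $k=2t$, attach $\lfloor b/2\rfloor-1$ and $\lceil b/2\rceil-1$ leaves to the two middle vertices of $P_{2t+2}$.*

Write $\rho_1(G)\ge\rho_2(G)\ge\cdots$ for the eigenvalues of the adjacency matrix $A(G)$. Let $\mathcal C$ be a class containing the connected induced subgraphs of its members, a property used tacitly in [8]. Let $\alpha(h)$ be the maximum of $\rho_1(H)$ over $H\in\mathcal C$ of order $h$. Let $\beta(h)$ be the maximum, over such $H$ and $u\in V(H)$, of the largest eigenvalue of $A(H)-I_{uu}$. Here $I_{uu}$ is the diagonal matrix unit at $u$.

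**Theorem 1.2** ([8, Theorems 1.4 and 1.5]). *Let $G\in\mathcal C$ have order $n\ge2$, and put $h=\lfloor n/2\rfloor$.*

1. *If $\alpha$ is strictly increasing, then $\rho_2(G)\le\alpha(h)$. Equality holds exactly when there are disjoint vertex sets $X,Y$, with no edge between them, such that $|X|=h\le|Y|$ and $\rho_1(G[X])=\alpha(h)\le\rho_1(G[Y])$.*
2. *If $G$ is connected, $n=2h$, and $\beta(h)>\alpha(i)$ for all $i<h$, then $\rho_2(G)\le\beta(h)$. Equality holds exactly when $G$ consists of disjoint graphs $H_1,H_2$ and an edge $u_1u_2$, where both pairs $(H_i,u_i)$ attain $\beta(h)$.*

Related bounds appear in [11, 12].

Favaron, Mahéo and Saclé [5] showed that $\omega|\rho_2|\le m$ for graphs other than $K_2$, where $m$ is the size and $\omega$ the clique number. Aouchiche and Hansen [1] conjectured the sharp form for connected graphs. Their statement fails for $K_3$, and all remaining orders were settled in [8]. This is the main theorem of the present paper.

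For $h\ge2$, define three graphs:

- $F_h$ consists of $K_{h+1}$ and $K_h$ joined by an edge.
- $F'_h$ consists of two copies of $K_h$ joined by a path of length two.
- $B_h$ consists of two copies of $K_h$ joined by an edge. We also put $B_1=K_2$.

**Theorem 1.3** ([8, Theorem 1.8]). *Let $G$ be a connected graph of order $n$, size $m$ and clique number $\omega$.*

1. *If $n=2h+1\ge5$, then $\omega|\rho_2|\le m-2$, with equality exactly for $F_h$ and $F'_h$.*
2. *Among connected graphs of order $n=2h\ge2$, the unique maximizer of $\omega|\rho_2|-m$ is $B_h$.*

The proof in [8] uses a nodal domain theorem, the bounds of Nikiforov and Hong, and Rowlinson's solution of the Brualdi–Hoffman problem. It also needs Schur complement estimates, an optimization lemma and the characteristic polynomials of several families of graphs.

We keep from [8] the idea of examining how a maximum clique meets the sign classes of an eigenvector. All the tools just listed are replaced by Lemma 5.1. That lemma starts from the degree-sum bound of Edwards and Elphick [3] (see also [4]), which we reprove with an extra term for the edges where the sign changes. Its part (c) is a piecewise linear form of Stanley's bound [10].

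Section 2 fixes notation. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3 respectively. They are independent, so a reader interested only in the main theorem can pass from Section 2 to Section 5.

## 2 Preliminaries

Graphs are finite and simple. For $S\subseteq V=V(G)$, let $e(S)$ be the number of edges of $G[S]$. For a vector $x$, let $x(S)=\sum_{u\in S}x_u$.

### 2.1 Nodal domains

Given $x\in\mathbb R^V$, put
$$U=\{u:x_u>0\},\qquad W=\{w:x_w<0\}.$$
The *nodal domains* of $x$ are the vertex sets of the components of $G[U]$ and of $G[W]$. If $A(G)x=\lambda x$, then
$$\sum_{v\in U,\ v\sim u}x_v=\lambda x_u+\sum_{w\in W,\ w\sim u}|x_w|\qquad(u\in U).\tag{2.1}$$
By the Rayleigh principle, every nodal domain $X$ therefore satisfies
$$\rho_1(G[X])\ge\lambda,\tag{2.2}$$
strictly if $X$ has a neighbour of the opposite sign. This observation is classical; compare [9, 12]. In particular, **if $\lambda>0$, then $G[U]$ has no isolated vertex**. We use this without comment when identifying $G[U]$ from its edges.

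### 2.2 Tools from matrix theory

Both facts below can be found in [7].

**Lemma 2.1** (Perron–Frobenius). *For an irreducible real symmetric matrix with nonnegative off-diagonal entries, the largest eigenvalue is simple and has a positive eigenvector. Hence an eigenvector takes both signs exactly when it belongs to another eigenvalue.*

**Lemma 2.2** (Interlacing). *If a real symmetric matrix has eigenvalues $\theta_1\ge\dots\ge\theta_n$, and a principal submatrix has eigenvalues $\eta_1\ge\dots\ge\eta_l$, then $\theta_i\ge\eta_i\ge\theta_{i+n-l}$ for $1\le i\le l$.*

## 3 The second smallest Dirichlet eigenvalue

We follow the strategy of [8], but obtain the required weighted form of the Faber–Krahn inequality of [2] by rearranging a sequence.

For $q\ge2$, let $M_h(q)$ be the $h\times h$ tridiagonal matrix with diagonal $(q,2,\dots,2)$ and adjacent entries $-1$. Its quadratic form is
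$$\mathcal E(g)+(q-2)g_1^2,\qquad \mathcal E(g)=\sum_{i=0}^h(g_i-g_{i+1})^2,\quad g_0=g_{h+1}=0.$$
Its least eigenvalue $\sigma_h(q)>0$ is simple and has a positive eigenvector $g$. By the Rayleigh principle, $\sigma_h(q)$ is strictly increasing in $q$, and $\sigma_{h+1}(q)<\sigma_h(2)$.

If $q>2$ and $h\ge2$, then $g_1$ is the only smallest entry of $g$. Indeed, $g_1,\dots,g_h$ is strictly concave, so it suffices to show $g_1<g_h$. Otherwise the reversal of $g$ also minimizes the Rayleigh quotient. Then $g$ is symmetric, and the first and last eigenvalue equations give $q=2$.

Let $f$ be a Dirichlet eigenfunction of a tree $T$, with eigenvalue $\lambda$, extended by zero to the leaves. Let $S$ be a nodal domain. Give each edge $uv$ with $u\in S$, $v\notin S$ the weight $c_{uv}=1-f(v)/f(u)\ge1$, and let $q$ be the total weight of these *leaving edges*.

**Lemma 3.1.** *With $h=|S|$, we have $q\ge2$ and $\lambda\ge\sigma_h(q)$. If $\lambda=\sigma_h(q)$ and $h\ge2$, then $T[S]$ is a path $v_1\cdots v_h$. In that case one leaving edge, of weight $1$, starts at $v_h$, and all others start at $v_1$.*

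*Proof.* Assume $f>0$ on $S$, and let $\mu=\min_Sf$. The eigenvalue equations give
$$\lambda\sum_{u\in S}f(u)^2=\sum_{uv\in E(T[S])}(f(u)-f(v))^2+\sum_{uv\text{ leaving}}c_{uv}f(u)^2 .$$
Take a maximal path of $T[S]$ through a maximum point of $f|_S$, and let $g$ list the values along it. Vertices of $S$ have degree at least two in $T$, so there are two distinct leaving edges, one at each end of the path. Reserve one unit of weight from each, and discard the edges of $T[S]$ off the path. This shows that $q\ge2$ and that the right side is at least $\mathcal E(g)+(q-2)\mu^2$.

Insert each remaining value of $f|_S$ between two consecutive terms of $0,g,0$ that enclose it. This does not increase $\mathcal E$. Then choose $i$ with $g_i=\mu$ and reverse $g_1,\dots,g_i$. This changes $\mathcal E$ by $-2(g_1-g_i)g_{i+1}\le0$. The new sequence starts with $\mu$, so $\lambda\ge\sigma_h(q)$.

Suppose equality holds. If $T[S]$ is not the chosen path, then $h\ge4$, so $\lambda<\sigma_2(2)=1$. Some leaf $u$ of $T[S]$ lies off the path, and equality forces it to have the same value as its neighbour in $S$. The equation at $u$ then gives $\lambda\ge1$, a contradiction.

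So $T[S]$ is the path, which settles the case $q=2$. If $q>2$, the final sequence is the positive eigenvector of $M_h(q)$, so $\mu$ occurs only once. Equality in the reversal gives $i\in\{1,h\}$, and all unreserved weight must lie at that end. ∎

**Proof of Theorem 1.1.** An eigenfunction $f$ of $\lambda_2(T)$ takes both signs.

**Case 1: $k=2t+1$.** Some nodal domain has at most $t$ vertices, so $\lambda_2\ge\sigma_t(2)$.

If equality holds, no domain has fewer than $t$ vertices. So there are exactly two, and one is a path on $t$ vertices with $q=2$. One of its two leaving edges ends at an interior vertex $z$, and $f(z)=0$ because that edge has weight $1$. The other domain thus also has $t$ vertices and the same shape. Each is joined to $z$ at one end and to a leaf at the other, and the remaining leaves are adjacent to $z$.

Conversely, for this tree, deleting the row and column of $z$ leaves two copies of $M_t(2)$. Interlacing gives $\lambda_2\le\sigma_t(2)$.

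**Case 2: $k=2t$.** Let $q^*=b/2+1+\sqrt{1+\varepsilon/4}$, where $\varepsilon\in\{0,1\}$ is the parity of $b$. If a domain has fewer than $t$ vertices, then $\lambda_2\ge\sigma_{t-1}(2)>\sigma_t(q^*)$.

Otherwise there are two domains of size $t$, joined by an edge $uv$ and adjacent to $b_1$ and $b_2$ leaves. With $\theta=-f(v)/f(u)>0$, their weights are $q_1=b_1+1+\theta$ and $q_2=b_2+1+\theta^{-1}$. Since $(q_1-b_1-1)(q_2-b_2-1)=1$,
$$\max\{q_1,q_2\}\ge b/2+1+\sqrt{1+(b_1-b_2)^2/4}\ge q^*.$$
Thus $\lambda_2\ge\sigma_t(q^*)$. Equality forces $|b_1-b_2|\le1$ and $q_1=q_2=q^*$. The edge $uv$ has weight greater than $1$ from both sides, so Lemma 3.1 gives the stated tree.

For that tree, choose $\theta$ with $q_1=q_2=q^*$. Put the positive eigenvector $g$ of $M_t(q^*)$ on one half and $-\theta g$ on the other. This is an eigenfunction taking both signs, so $\lambda_2\le\sigma_t(q^*)$. ∎

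## 4 The second largest adjacency eigenvalue

**Proof of Theorem 1.2.** Put $\lambda=\rho_2(G)$.

(1) If the two largest eigenvalues come from different components, let $X,Y$ be these components. Otherwise let $X,Y$ be nodal domains of opposite signs for a second eigenvector of the relevant component. Name them so that $|X|\le|Y|$. By (2.2), both induce graphs of spectral radius at least $\lambda$, strictly so if an edge joins them. Hence
$$\lambda\le\rho_1(G[X])\le\alpha(|X|)\le\alpha(h),$$
and equality forces the stated conditions. These conditions suffice, by interlacing with $G[X\cup Y]$.

(2) Let $x$ be an eigenvector for $\lambda$. A nodal domain of size $i<h$ gives $\lambda\le\alpha(i)<\beta(h)$. Otherwise $U$ and $W$ are connected sets of size $h$. Take an edge $uw$ with $u\in U$, $w\in W$. Changing the sign of $x$ if necessary, assume $|x_w|\ge x_u$. By (2.1),
$$(A(G[U])-I_{uu})\,x|_U\ge\lambda\,x|_U$$
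entrywise, so $\lambda\le\beta(h)$. If $\lambda=\beta(h)$, equality holds in every entry. Then $uw$ is the only edge between $U$ and $W$, and $|x_w|=x_u$. The argument now applies to $W$ too, so both $(G[U],u)$ and $(G[W],w)$ attain $\beta(h)$.

Conversely, let $y_i$ be the positive eigenvector of $A(H_i)-I_{u_iu_i}$ with entry $1$ at $u_i$. Then $(y_1,-y_2)$ is an eigenvector of $G$ for $\beta(h)$, so $\lambda\ge\beta(h)$ by Lemma 2.1. ∎

As noted in [8], $y_i$ is smallest at $u_i$. Otherwise, moving the diagonal entry $-1$ to a vertex with a smaller entry would raise the Rayleigh quotient.

## 5 The Aouchiche–Hansen conjecture

### 5.1 Counting the edges of a sign class

For a real number $\lambda>0$ and integers $a\ge1$, put
$$k=\lceil\lambda\rceil,\qquad t=k-\lambda\in[0,1),\qquad s=1-t,\qquad \ell_a=a\lambda-\binom a2 .$$
Then $\lambda+1=k+s$, and
$$\ell_{a+1}-\ell_a=\lambda-a,\qquad \ell_k=\binom k2+ks=\binom{k+1}2-kt,\qquad \lambda(\lambda+1)=2\ell_k-st.\tag{5.1}$$
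The first identity shows that $\ell_k=\max_a\ell_a$.

**Lemma 5.1.** *Let $A(G)x=\lambda x$ with $\lambda>0$ and $x(U)=\lambda+1$. Let $p$ be the sum of $|x_w|$ over all edges $uw$ with $u\in U$, $w\in W$.*

(a) *We have $x_u\le1$ on $U$, and $|U|\ge k+1$. If $|U|=k+1$, then $x_u\ge s$ on $U$.*

(b) *There is an integer $j\ge0$ such that some $k+1$ vertices of $U$ span exactly $\binom{k+1}2-j$ edges, and*
$$e(U)\ge\ell_k+s(j-t)+p.$$

(c) *We have $e(U)\ge\ell_a$ for every integer $a\ge1$. Equality forces $a\in\{\lambda,\lambda+1\}$, $G[U]\cong K_{\lambda+1}$, and the absence of edges between $U$ and $W$.*

*Proof.* (a) By (2.1), $(\lambda+1)x_u\le x(U)$, so $x_u\le1$. The rest follows from $x(U)=k+s$.

(b) Label $U$ as $1,2,\dots$ so that the degrees in $G[U]$ satisfy $d_1\ge d_2\ge\cdots$. Let $j$ count the nonadjacent pairs among the first $k+1$ vertices. Note that $d_1+\dots+d_i\le e(U)+e(\{1,\dots,i\})$.

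Sum (2.1) over $U$. Since the entries lie in $[0,1]$ and add up to $k+s$,
$$\begin{aligned}
\lambda(\lambda+1)+p=\sum_{i\in U}d_ix_i&\le t\sum_{i\le k}d_i+s\sum_{i\le k+1}d_i\\
&\le e(U)+t\binom k2+s\left(\binom{k+1}2-j\right)=e(U)+\ell_k-sj .
\end{aligned}$$
Now apply the last identity of (5.1).

(c) If $j\ge1$, then (b) gives $e(U)>\ell_k\ge\ell_a$. If $j=0$, then $e(U)\ge\binom{k+1}2=\ell_k+kt\ge\ell_a$. Equality requires $t=0$, $G[U]\cong K_{k+1}$ and $a\in\{k,k+1\}$. Part (b) then gives $p=0$. ∎

When $W\neq\emptyset$, the lemma applies to $W$ as well, through a suitable multiple of $-x$.

### 5.2 The extremal graphs

Write $D(G)=m-\omega|\rho_2(G)|$.

**Lemma 5.2.** *For $h\ge2$, we have $D(F_h)=D(F'_h)=2$ and $D(B_h)<2-h/(h+1)^2$.*

*Proof.* Each of $F_h,F'_h$ has a vertex whose deletion leaves $2K_h$, so $\rho_2=h-1$ by interlacing. The pairs $(m,\omega)$ are $(h^2+1,h+1)$ and $(h^2-h+2,h)$. Both give $D=2$.

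The polynomial $z^2-(h+1)z+1$ has a root $\tau$ with $\frac1{h+1}<\tau<\frac12$. On one clique of $B_h$, put $1-\tau$ at the end of the joining edge and $1$ elsewhere. Put the opposite values on the other clique. This is an eigenvector for $h-1-\tau$ taking both signs, so $\rho_2\ge h-1-\tau$. Therefore
$$D(B_h)\le1+h\tau=2-\tau(1-\tau)<2-\frac h{(h+1)^2}.\qquad∎$$

### 5.3 Proof of Theorem 1.3

The case $n=2$ is trivial. By Lemma 5.2, the theorem follows from the next statement.

**Proposition 5.3.** *Let $G$ be connected of order $n\ge4$, let $h=\lfloor n/2\rfloor$, and suppose that $D=D(G)\le2$. Then either $G$ is one of $F_h,F'_h,B_h$, or $n$ is even and $D>2-h/(h+1)^2$.*

*Proof.* We have $D(K_n)=n(n-3)/2$. So the only complete graph to consider is $K_4$, which satisfies the second alternative. For other graphs, interlacing with two nonadjacent vertices gives $\lambda:=\rho_2\ge0$. As $m\ge3$ and $D\le2$, in fact $\lambda>0$.

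Choose an eigenvector $x$ for $\lambda$ and a maximum clique $K\subseteq V$ so that $b=|K\cap U|$ is as small as possible. Both $U$ and $W$ are nonempty. Scale $x$ so that $x(U)=\lambda+1$, and use the notation of Lemma 5.1. Since $-x$ was also a candidate:

- $b\le|K\cap W|$, so if $b\ge1$ then some edge joins $U$ to $W$;
- if $G[U]\cong K_\omega$, then $b=0$.

**Claim.** $b\le1$.

Suppose $b\ge2$, and put $a=\omega-b\ge b$. The set $Y=V\setminus U$ contains $W$ and a clique of order $a$. By Lemma 5.1(c) for $W$,
$$e(Y)-\binom a2\ge\max\{0,\ a(\lambda+1-a)\}\ge b(\lambda+1-a).$$
Also $e(U)>\ell_a$, because an edge joins $U$ to $W$. Adding the $ab$ edges of $K$ between $U$ and $Y$, we get
$$m\ge e(U)+e(Y)+ab>a\lambda+b(\lambda+1)=\omega\lambda+b .$$
This contradicts $D\le2$ and proves the claim.

Thus $K$ and $U$ share no edge. If $r$ denotes the number of edges lying inside neither of them, then
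$$D=r+e(U)-\ell_\omega.\tag{5.2}$$
Lemma 5.1(c) gives $r\le2$.

**Case 1: $r=2$.** Here $e(U)=\ell_\omega$. Since $G$ has no $K_{\omega+1}$, Lemma 5.1(c) shows that $\lambda=\omega-1$, that $G[U]\cong K_\omega$, and that no edge joins $U$ to $W$. In particular $m=2\binom\omega2+2$.

By connectedness, some vertex $z$ with $x_z=0$ has a neighbour in $U$. By the eigenvalue equation, it also has one in $W$. This leaves at most $\binom\omega2=\ell_\omega$ edges for $W$, so $G[W]\cong K_\omega$ by Lemma 5.1(c). All edges are now accounted for, and $G\cong F'_\omega$.

**Case 2: $r=0$.** By connectedness, $V=K\cup U$ and $K\cap U$ is a single vertex $v$. Every $w\in K\setminus\{v\}$ satisfies $(\lambda+1)x_w=x(K)$. These entries are therefore equal, and they are negative since $W\ne\emptyset$. The equation at such a vertex $w$ reads
$$x_v=(\omega-2-\lambda)|x_w|.$$
Hence $\lambda<\omega-2$. On the other hand, $2\ge D\ge\ell_{\omega-2}-\ell_\omega=2(\omega-\lambda)-3$. It follows that $k=\omega-2$, $t>0$ and $x_v=t|x_w|$. By (5.2) and Lemma 5.1(b),
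$$2\ge D\ge1+2t+s(j-t)+p=2+t^2+s(j-1)+p.$$
So $j=0$ and $p<s$. Since $\lambda<\omega-2$, we also have $e(U)\le\ell_\omega+2<\binom{\omega-1}2+1$. Thus $G[U]\cong K_{k+1}$. But now Lemma 5.1(a) gives $p\ge|x_w|>x_v\ge s$, a contradiction.

**Case 3: $r=1$ and $\lambda\le\omega-2$.** By (5.1) and (5.2),
$$D=1+(e(U)-\ell_{\omega-1})+(\omega-1-\lambda).$$
This forces $\lambda=\omega-2$ and $e(U)=\ell_{\omega-1}$. So $G[U]\cong K_{\omega-1}$ and no edge joins $U$ to $W$, whence $b=0$. The one remaining edge joins the disjoint cliques $K$ and $U$, and $G\cong F_{\omega-1}$.

**Case 4: $r=1$ and $\lambda>\omega-2$.** By connectedness, $V=K\cup U$ if $b=0$, and at most one vertex lies outside $K\cup U$ if $b=1$. Either way $|V\setminus U|\le\omega$. Lemma 5.1(a) gives $|W|\ge k+1\ge\omega$. Hence
$$k=\omega-1,\qquad W=V\setminus U,\qquad |W|=\omega.$$

Fix an edge $vw$ with $v\in U$, $w\in W$, and let $N=|x(W)|$. Summing the eigenvalue equations over $W$ gives $\lambda N\le(\omega-1)N-x_v$, that is, $x_v\le tN$. In particular $t>0$. Lemma 5.1(a) for $W$ gives $|x_w|\ge sN/(\lambda+1)>sN/\omega$. Therefore
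$$p\ge|x_w|>\frac{s\,x_v}{\omega t}.\tag{5.3}$$

Since $\ell_\omega=\binom\omega2-\omega t=\ell_k-t$, formula (5.2) and Lemma 5.1(b) give
$$2\ge D=1+e(U)-\binom\omega2+\omega t\ge1+t^2+sj+p.\tag{5.4}$$
Hence $e(U)\le\binom\omega2$. Also $j\le1$, because $t^2+2s=1+s^2>1$.

If $j=0$, then $G[U]\cong K_\omega$. So $b=0$ and $G\cong B_\omega$.

Now let $j=1$. Then $G[U]$ consists of an induced $K_\omega-e$ and at most one further edge. We have $\omega\ge3$, since $\omega=2$ would give $G[U]\cong K_2$ and $j=0$. The last inequality of (5.4) becomes
$$2-D\le st-p.\tag{5.5}$$

**Subcase 4.1: $|U|=\omega$.** Here $n=2\omega$ and $e(U)=\binom\omega2-1$, so $\omega t=D\le2$. Lemma 5.1(a) gives $x_v\ge s$, so $p>s^2/2$ by (5.3). Using $1+3t^2\ge2\sqrt3\,t$ and $\omega\ge3$, we obtain
$$2-D<st-\frac{s^2}2=\frac{4t-1-3t^2}2\le(2-\sqrt3)t\le\frac{4-2\sqrt3}{\omega}<\frac9{16\omega}\le\frac\omega{(\omega+1)^2}.$$
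This is the second alternative of the proposition.

**Subcase 4.2: $|U|>\omega$.** The further edge is now present, so $e(U)=\binom\omega2$. As $\lambda>1$, this edge is not a component of $G[U]$, by (2.2). Hence $|U|=\omega+1$. By (5.4), $\omega t\le1$, so $t\le1/3$. By (5.3) and (5.5), $sx_v<p\le st$, so $x_v<t$.

Let $S=U\setminus\{v\}$, and let $d\ge1$ be the degree of $v$ in $G[U]$. Then $S$ has $\omega$ vertices and exactly $d$ nonadjacent pairs. By Lemma 5.1(a), any two entries on $S$ add up to at least $x(S)-(\omega-2)=2-t-x_v$. Summing (2.1) over $S$ therefore gives
$$\lambda\,x(S)\le(\omega-1)\,x(S)-d(2-t-x_v)+d\,x_v .$$
Consequently
$$1\ge\omega t>t\,x(S)\ge d(2-t-2x_v)>d(2-3t)\ge1 .$$
This contradiction proves the proposition, and with it Theorem 1.3. ∎

## 6 Concluding remarks

The inequality $a\lambda\le e(U)+\binom a2$ of Lemma 5.1(c) is linear in $\lambda$, like the conjecture itself. For $a=\omega$, its constant term is exactly the number of edges of a maximum clique. This is why the clique numbers of the individual nodal domains, which govern the case analysis in [8], are not needed here. After the Claim, at most two edges lie outside $K$ and $U$, and it only remains to locate them.
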